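# TWO CONSTANT FLUXES IN CONFORMAL TURBULENCE WITH MAGNETIC FIELDS AND PASSIVE SCALARS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ferretti and Yang described two dimensional magnetohydrodynamic turbulence by minimal models carrying one constant flux. We impose two. For a magnetic field in the plane, with constant flux of both the energy and the squared magnetic potential, we find all the solutions whose equations of motion close on the two stream functions. They form a single infinite sequence ${\cal M}_{(10,59)},{\cal M}_{(59,344)},{\cal M}_{(344,2005)},\dots$, with kinetic and magnetic spectra $k^{-3\mp40/pq}$. For a passive scalar or a perpendicular magnetic field in the enstrophy cascade, one minimal model solution was known. We prove that there are infinitely many, and that their energy exponents accumulate at every point of $[-5,-3]$ and nowhere else. The models we construct also solve the finite conductivity conditions of Coceal and Thomas exactly. Along the way we prove the conjecture of Falkovich and Hanany that no minimal model gives Kraichnan's spectrum.

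&nbsp;

A turbulent fluid usually has several conserved quantities, and the forces that stir it feed more than one of them. A theory of the inertial range should therefore have room for several fluxes at once.

In Polyakov's approach to two dimensional turbulence [1], the stream function is a primary field of a minimal model ${\cal M}_{(p,q)}$ [2], and each constant flux becomes a Diophantine equation. One such equation has many solutions [3–6], and Lowe obtained an infinite series of them from a Pell equation [4]. Ferretti and Yang [7] asked whether magnetic fields would be more selective. They required a constant flux of the squared magnetic potential and found the model ${\cal M}_{(2,13)}$, whose kinetic and magnetic spectra, $k^{-7/13}$ and $k^{-35/13}$, are far from equipartition. Many more solutions of their conditions are listed in [8].

Much less is known about two fluxes. Coceal and Thomas [9] considered a magnetic field perpendicular to the plane and searched the models with $q<500$. They found one solution in the enstrophy cascade, two in the energy cascade, and none at finite conductivity. Other authors turned to logarithmic theories [10].

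Here we treat the two flux problem with no bound on $p$ and $q$. As in [7,9], we use diagonal minimal models and Polyakov's original rules, without vacuum expectation values. These rules are our physical input. What we prove are exact statements about the conditions to which they lead.

We begin with some notation. Let $1<p<q$ be coprime and put ${\bf w}=(p,q)$. A primary field has a label ${\bf a}=(m,n)$ with $0<{\bf a}<{\bf w}$, and ${\bf w}-{\bf a}$ labels the same field. Inequalities, absolute values and minima of vectors are taken component by component, and a vector is called odd if both its components are odd. The conformal weight is

$$\Delta={x^2-(q-p)^2\over4pq},\qquad x=x({\bf a})=pn-qm. \tag{1}$$

The positive integer $|x|$ determines the field, and $|x|=1$ gives the lowest field of the model. The product of ${\bf a}$ and ${\bf b}$ consists of the labels ${\bf c}$ such that

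$${\bf a}+{\bf b}+{\bf c}\ \hbox{ is odd},\qquad |{\bf a}-{\bf b}|<{\bf c}<\min({\bf a}+{\bf b},\,2{\bf w}-{\bf a}-{\bf b}). \tag{2}$$

Its leading field is the one with the smallest $|x|$.

Consider first an ordinary fluid, with stream function $\psi$, vorticity $\omega=-\partial_\alpha\partial_\alpha\psi$ and energy spectrum $E(k)\approx k^{1+4\Delta_\psi}$. If $\phi$ is the leading field of $[\psi]\times[\psi]$, point splitting gives $\dot\omega$ the weight $\Delta_\phi+2$. A correlator whose weights add up to $S$ is assigned an infrared part proportional to $R^{-2S}$, where $R$ is the size of the system. A flux is constant when $S=0$. This gives

$$\Delta_\psi+\Delta_\phi=-h, \tag{3}$$

with $h=3$ for the enstrophy [1] and $h=2$ for the energy [4]. Stationarity also requires $\Delta_\phi>2\Delta_\psi$. If $X$ and $Y$ are the values of $x$ for $\psi$ and $\phi$, then (3) reads

$$X^2+Y^2=2M,\qquad M=(q-p)^2-2hpq,\qquad\hbox{and}\qquad \Delta_\psi=-{h\over2}+{X^2-M\over4pq}. \tag{4}$$

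We shall need to know what happens at the two ends of the range of exponents. For $h=3$ the upper end is Kraichnan's spectrum $k^{-3}$, that is $\Delta_\psi=-1$ and $\Delta_\phi=-2$. Falkovich and Hanany [5] conjectured that it is never attained, and gave a plausibility argument for the case $|Y|=1$. In fact *no minimal model contains both of the weights $-1$ and $-2$.* If one did, then by (1) the numbers

$$Y^2,\qquad X^2,\qquad (q-p)^2,\qquad (q+p)^2 \tag{5}$$

would be in arithmetic progression with difference $4pq$. By Fermat's four squares theorem [11], four distinct integer squares are never in arithmetic progression.

At the lower end lie the solutions with $\Delta_\psi<-h/2$, or $|X|<|Y|$, which we call steep. To find them we introduce a sequence of bases of the integer lattice:

$${\bf e}_0=(0,1),\qquad{\bf f}_0=(1,1),\qquad{\bf f}_{j+1}={\bf f}_j+2h\,{\bf e}_j,\qquad{\bf e}_{j+1}={\bf e}_j+{\bf f}_{j+1}. \tag{6}$$

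Write ${\bf w}=\gamma{\bf e}_j+\beta{\bf f}_j$. The integers $\beta,\gamma$ are coprime, and $x({\bf e}_j)=\beta$, $x({\bf f}_j)=-\gamma$. For $j=0$ we have $\beta=p$, $\gamma=q-p$ and $M=\gamma^2-2h\beta(\beta+\gamma)$. One step of (6) replaces $(\beta,\gamma)$ by $((2h+1)\beta-\gamma,\ \gamma-2h\beta)$ and preserves this expression for $M$. Since $M>0$, positive $\beta$ and $\gamma$ satisfy $\gamma>2h\beta$, so the step lowers $\beta$ and keeps $\gamma$ positive. We stop at the last $j$ before $\beta$ ceases to be positive. At that point $g=\gamma/\beta\ge2h+1$.

We now drop the index $j$. Whenever we use this basis, we measure $x$ in units of $\beta$ and $M$ in units of $\beta^2$, so that

$$x(i{\bf e}+l{\bf f})=i-lg,\qquad M=g^2-2hg-2h,\qquad g-2h\le\sqrt M<g-h. \tag{7}$$

The odd vectors are those with $i$ even and $l$ odd. In any component in which ${\bf e}$ does not vanish, the ratio $\rho$ of ${\bf f}$ to ${\bf e}$ satisfies $4/5\le\rho\le1$.

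Suppose that $|X|<\sqrt M<|Y|$. For later use, we also allow $\phi$ to be the lowest field in $[\psi]\times[\psi]$ and a second product $[A]\times[A]$ taken together. The odd vector ${\bf f}+2h{\bf e}$ has $|x|\le\sqrt M$, so it occurs in neither product. By (2), one of the two labels ${\bf a}=i{\bf e}+l{\bf f}$ of $\psi$ then satisfies $0<2{\bf a}<{\bf f}+2h{\bf e}$ in some component. That component of ${\bf e}$ is not zero, since $0<2l<1$ is impossible. Hence $0<i+l\rho<h+\rho/2$. For $l\ge1$ this gives $X<h-g$, and for $l\le-1$ it gives $X>g$. Both contradict (7), so ${\bf a}=i{\bf e}$ with $1\le i\le h$. In particular $j\ge1$, the vector ${\bf f}$ occurs in $[\psi]\times[\psi]$, and $|Y|\le g$.

The odd label $2i'{\bf e}+l{\bf f}$ with which $\phi$ occurs satisfies $0<2i'+l\rho<2h+\rho$ in some component, for otherwise ${\bf f}+2h{\bf e}$ would occur as well. Both $l\le-1$ and $l\ge3$ would give $|Y|>g$. The labels are therefore

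$$\psi:\ i{\bf e},\qquad\phi:\ {\bf f}+2i'{\bf e},\qquad1\le i\le h,\quad0\le i'<h, \tag{8}$$

and (4) becomes

$$g^2-4(h-i')g-4h-i^2-4i'^2=0. \tag{9}$$

Thus $g$, and with it the integer $M$ of (4), takes only finitely many values. For $h=3$ it follows from (4) that *exponents below $-5$ can accumulate only at $-5$.* For $h=2$ the four polynomials (9) are

$$g^2-8g-9,\qquad g^2-8g-12,\qquad g^2-4g-13,\qquad g^2-4g-16.$$

Only the first has rational roots. So *a steep solution with $h=2$ has ${\bf w}=9{\bf e}+{\bf f}$ and $M=41$, and the labels of $\psi$ and $\phi$ are ${\bf e}$ and ${\bf f}$.*

We can now add a passive scalar $T$ to the enstrophy cascade. Ferretti and Yang argued that $T$ should have the same spectral exponent as the vorticity, and observed that no primary field of Polyakov's model ${\cal M}_{(2,21)}$ is suitable [7]. A primary field $T$ has the spectrum $E_T(k)\approx k^{4\Delta_T-1}$, and $\dot T$ is a level two field in the family of the leading field $\chi$ of $[\psi]\times[T]$. Including the stationarity inequalities of [1,9], the full list of requirements is:

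i) Constant enstrophy flux: $\Delta_\psi+\Delta_\phi=-3$, with $\Delta_\psi<-1$.

ii) Constant scalar flux: $\Delta_T+\Delta_\chi=-2$, with $\Delta_\chi>\Delta_\psi+\Delta_T-1$.

iii) Equal exponents for $T$ and $\omega$: $\Delta_T=\Delta_\psi+1$.

A magnetic field perpendicular to the plane obeys the same equation as $T$. Conditions i) and ii) are those of [9] at infinite conductivity, where the only solution found was ${\cal M}_{(21,166)}$. Conditions i) and iii) are equivalent to the flux conditions of [9] at finite conductivity, for which only approximate solutions were found. Our result is the following.

*Every open subinterval of $(-5,-3)$ contains the energy exponents $1+4\Delta_\psi$ of infinitely many minimal models satisfying i), ii) and iii). The exponents of the solutions have no accumulation point outside $[-5,-3]$.*

The second sentence follows from i) and from our bound on steep solutions. To prove the first, we look for solutions in which $\phi=\chi$ is the lowest field of the model. Condition iii) says that $x_T^2-x_\psi^2=4pq$, and we solve it by setting

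$$p=sP,\qquad q=rQ,\qquad x_\psi=\pm(sQ-rP),\qquad x_T=\pm(sQ+rP),\qquad x_\phi=1. \tag{10}$$

Both flux conditions then reduce to one equation in the integers $r,s,P,Q$:

$$(2s^2-r^2)P^2-14\,rsPQ+(2r^2-s^2)Q^2=1. \tag{11}$$

The two inequalities in i) and ii) also coincide. The main difficulty is that $\phi$ must actually occur in both $[\psi]\times[\psi]$ and $[\psi]\times[T]$, so we have to control the labels as well as the weights.

We first give an explicit family. For $(r,s)=(7,5)$, equation (11) is $(245Q-P)^2-3747(4Q)^2=1$. Since $2877^2-3747\cdot47^2=6$, the number

$$\varepsilon={(2877+47\sqrt{3747})^2\over6}=2759042+45073\sqrt{3747}$$

has norm one. We define $P$ and $Q$ by

$$(245Q-P)+4Q\sqrt{3747}=\varepsilon^{4+12N},\qquad N=0,1,2,\dots \tag{12}$$

One has $\varepsilon^4\equiv1$ modulo 56, while $\varepsilon\equiv2+3\sqrt{3747}$ and $\varepsilon^3\equiv1$ modulo 5. Hence $P$ and $Q$ are integers with $P\equiv13$ and $Q\equiv42$ modulo 70. Both exceed $10^{23}$, and $P/Q\approx245-4\sqrt{3747}\approx0.149$. The congruences show that the three labels in the following table are odd integer vectors.

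**Solutions of i), ii), iii) in ${\cal M}_{(5P,7Q)}$**

| field | $m$ | $n$ | $x$ | $35m/p\approx35n/q$ | $\Delta\approx$ |
|---|---|---|---|---|---|
| $\psi$ | $(16P-5)/7$ | $(16Q-7)/5$ | $5Q-7P$ | $16$ | $-1.1248$ |
| $T$ | $(26P+5)/7$ | $(26Q-7)/5$ | $-5Q-7P$ | $26$ | $-0.1248$ |
| $\phi=\chi$ | $73(7P-Q)/7$ | $(P+21Q)/5$ | $1$ | $21.149$ | $-1.8752$ |

The last line shows that $p$ and $q$ are coprime. In the units of the fifth column, (2) allows the range $(0,32)$ for $[\psi]\times[\psi]$ and $(10,28)$ for $[\psi]\times[T]$. So $\phi$ occurs in both products, and being the lowest field it leads both. These models give $E(k)\approx k^{-3.499}$ and $E_T(k)\approx k^{-1.499}$. The first has $q\approx1.3\times10^{25}$.

To obtain the other exponents we use the fact that (11) is a Pell equation both in $(P,Q)$ and in $(r,s)$, and solve the two alternately. Alternating between two fibrations is a known way of producing rational and integer points on surfaces [12]. Here we must also follow the labels through the process.

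By a labelled solution we mean nonzero integers $r,s,P,Q$, of either sign, satisfying (11), together with three odd vectors $(m,n)$ having the values of $x$ listed in (10). The angle of such a vector is $n/q$ modulo 2. Let $\xi$ and $\eta$ be finite and nonzero. We call $(\xi,\eta,\theta)$ reachable if there is a sequence of labelled solutions along which $|p|\to\infty$, $r/s\to\xi$, $Q/P\to\eta$, and the angles of $\psi,T,\phi$ tend to $16/35$, $26/35$, $\theta$. The family (12) provides one reachable point. Dividing (11) by $p^2$, we see that $(\xi,\eta)$ always lies on the curve

$$C:\qquad2(1+\xi^2\eta^2)-\xi^2-\eta^2-14\xi\eta=0. \tag{13}$$

In terms of $W=(2\xi^2-1)\eta-7\xi=7\xi-(2-\xi^2)/\eta$, this is the genus one curve $W^2=2(\xi^4+22\xi^2+1)$.

There are two ways to make new reachable points. The first is the exchange $(r,s,P,Q)\to(Q,P,s,r)$, which preserves $p$, $q$, (10) and (11). It shows that $(\eta,\xi,\theta)$ is reachable whenever $(\xi,\eta,\theta)$ is.

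For the second we keep $r$ and $s$ fixed. The form (11) in $P,Q$ has discriminant $4D$, with $D=2(r^2-s^2)^2+48r^2s^2$. Since $r,s$ are coprime, $D$ is either 2 modulo 3 or divisible by 3 exactly once, so it is not a square. The form is therefore preserved by a hyperbolic matrix in $SL(2,{\bf Z})$, and some power of this matrix is the identity modulo $2rs$. Applying this power or its inverse repeatedly, we get arbitrarily large solutions $(P',Q')\equiv(P,Q)$ modulo $2rs$, as close as we wish to either null direction of the form.

The labels can be carried along. Each value of $x$ in (10) has the form $PU+QV$, where $(U,V)$ is $\pm(-r,s)$ for $\psi$, $\pm(r,s)$ for $T$, and $((2s^2-r^2)P,\ (2r^2-s^2)Q-14rsP)$ for $\phi$. Since $P,Q$ are coprime, the equation $pn-qm=PU+QV$ means that

$$sn=LQ+U,\qquad rm=LP-V,\qquad\hbox{so that}\qquad{n\over q}={L\over rs}+{U\over rsQ}, \tag{14}$$

for some integer $L$. We define the new label by (14) with $P',Q'$ and the same $L$. By the congruence, it is again an odd integer vector. For $\psi$ and $T$ the last term in (14) is $\pm1/sQ$, which tends to zero. For $\phi$ it tends to $(2-\xi^2)/\xi\eta=7-W/\xi$.

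Let $\eta'$ be the second root of (13) at fixed $\xi$, which corresponds to $W\to-W$. We have shown that if $(\xi,\eta,\theta)$ is reachable and $\eta'\ne0,\infty$, then $(\xi,\eta',\theta+2W/\xi)$ is reachable. Composing the two operations gives the map

$$(z,\theta)\to(\sigma z,\ \theta+\lambda(z)),\qquad z=(\xi,\eta),\quad\sigma z=(\eta',\xi),\quad\lambda={2W\over\xi}. \tag{15}$$

This map and its inverse preserve reachability as long as no coordinate becomes $0$ or $\infty$.

The map $\sigma$ is a product of two involutions of $C$, each with fixed points, so it is a translation. We claim that its order is infinite. With $(\xi,\eta)=\sqrt2\,(u,v)$ the curve becomes

$$1+4u^2v^2-u^2-v^2-14uv=0,$$

an elliptic curve over ${\bf Q}$ with origin $(0,-1)$. It has good reduction at 7, because its branch quartic $4u^4+44u^2+1$ reduces to $(u^2-1)(4u^2-1)$, which has distinct roots. Modulo 7, $\sigma$ is $(u,v)\to(-v,u)$, of order four. Reduction at an odd prime of good reduction is injective on rational torsion points [13], so finite order would imply $\sigma^4=1$. However, $\sigma$ sends

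$$(0,-1)\to(1,0)\to(14/3,\,1)\to(-187/775,\,14/3),$$

and the next point has second coordinate $-187/775\ne-1$. This proves the claim.

The real points of $C$ form two circles, $W>0$ and $W<0$. They are exchanged by $(\xi,\eta)\to(-\xi,-\eta)$, which has no fixed points, is therefore a translation, and preserves $\lambda$ and $\xi\eta$. On the quotient circle $\Gamma$, the map $\sigma$ is an irrational rotation. Since $\lambda^2=8(\xi^2+22+\xi^{-2})$, the function $\lambda$ has exactly two poles on $\Gamma$, at $\xi=0$ and $\xi=\infty$. They are exchanged by the involution $(\xi,\eta)\to(1/\xi,1/\eta)$, which commutes with $\sigma$. If $\sigma^N$ took one pole to the other, $\sigma^{2N}$ would have a fixed point. So each orbit meets the poles at most once. In particular, either the forward or the backward orbit under (15) of the point given by (12) consists entirely of reachable points.

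We next show that this half orbit is dense in the torus $\Gamma\times{\bf R}/2{\bf Z}$. The argument adapts a standard one for continuous skew products [14]. Let $K$ be the set of limit points of the half orbit. Its fibres $K_z$ are compact, and they are nonempty because the rotation is irrational. Away from the poles, continuity gives

$$K_{\sigma z}=K_z+\lambda(z). \tag{16}$$

From any $z$, this relation can be iterated indefinitely in at least one direction. The fibres over a dense set are thus translates of $K_z$, and since $K$ is closed, every fibre contains a translate of $K_z$. A compact subset of a circle cannot be rotated into a proper part of itself. Hence all the fibres are translates of one set, $K_z=K_*+\kappa(z)$, where $\kappa$ is defined modulo the closed group $H$ of rotations that preserve $K_*$.

The function $\kappa$ is continuous. Indeed, if $z_i\to z$ and $\kappa(z_i)\to\kappa'$, then $K_*+\kappa'\subset K_z$, which forces equality. By (16), $\lambda(z)=\kappa(\sigma z)-\kappa(z)$ then has a limit modulo $H$ at each pole. This is impossible for finite $H$, because $\lambda$ winds around the circle infinitely often as $z$ approaches a pole. So $H$ is the whole circle and $K$ is the whole torus.

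It remains to read off the models. With $t=\xi\eta$, equation (13) is $(\eta-\xi)^2=2(t^2-8t+1)$, so every $t>4+\sqrt{15}$ occurs on $\Gamma$. By density, we can choose a reachable point with $10/35<\theta<28/35$ and with $t$ in any prescribed open subinterval of $(4+\sqrt{15},\,5+\sqrt{24})$.

Far along a sequence that reaches this point, $p$ and $q$ have the same sign. We may take it to be positive, since reversing $p$, $q$ and the three vectors changes neither $x$ nor the angles. Also $p,q$ are coprime, because $x_\phi=1$. After adding multiples of $2{\bf w}$ to the vectors, the ratios $n/q$ tend to $16/35$, $26/35$ and $\theta$, and so do the ratios $m/p=n/q-x/pq$. The vectors are therefore labels of primary fields, and by (2) the field $\phi$ occurs in both products. Finally,

$$1+4\Delta_\psi={q\over p}+{p\over q}-13-{1\over pq}\ \longrightarrow\ t+{1\over t}-13, \tag{17}$$

and the right hand side runs over $(-5,-3)$ as $t$ runs over the interval above. This completes the proof.

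We come now to the case of [7], a dynamical magnetic field lying in the plane. With $B_\alpha=\epsilon_{\alpha\beta}\partial_\beta A$ and $J=-\partial_\alpha\partial_\alpha A$, the ideal equations are

$$\dot\omega+\epsilon_{\alpha\beta}\partial_\beta\psi\,\partial_\alpha\omega=\epsilon_{\alpha\beta}\partial_\beta A\,\partial_\alpha J,\qquad\dot A+\epsilon_{\alpha\beta}\partial_\beta\psi\,\partial_\alpha A=0. \tag{18}$$

They conserve $G={1\over2}\int A^2d^2x$ and the energy ${1\over2}\int(\psi\omega+AJ)\,d^2x$. The fields $\psi$ and $A$ are distinct primaries. Both $\dot A$ and $\dot\omega$ are level two fields, in families $[\chi]$ and $[\phi]$ respectively. Following [9], $\phi$ is now the lowest field in $[\psi]\times[\psi]$ and $[A]\times[A]$ taken together. The conditions of Ferretti and Yang for a constant flux of $G$ are:

a) $\Delta_A+\Delta_\chi=-2$.

b) $\chi$ is the leading field of $[\psi]\times[A]$.

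The energy flux is $\langle\dot\omega\,\psi\rangle+\langle\dot A\,J\rangle$. By a), the second term falls off as $R^{-2}$. The energy flux is therefore constant as well if:

c) $\Delta_\psi+\Delta_\phi=-2$.

This excludes the ${\cal M}_{(2,13)}$ solution of [7], for which the sum is $-20/13$. We call a solution closed if $\phi$ and $\chi$ are themselves among $\psi$ and $A$, so that the leading terms of (18) introduce no new conformal family. We use the vectors (6) with $h=2$.

*For a solution of a), b), c), the following three properties are equivalent: it is closed; its kinetic spectrum is steeper than $k^{-3}$; it has the form*

$$(p,q)=9{\bf e}_j+{\bf f}_j,\qquad\psi=\chi=\Phi_{{\bf e}_j},\qquad A=\phi=\Phi_{{\bf f}_j},\qquad j\ge1. \tag{19}$$

*Moreover, (19) is a solution for every $j\ge1$.*

The proof uses one more fact about the basis. An odd vector with $|x|\le5g$ that lies strictly between $0$ and $2{\bf e}$ in some component is one of

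$${\bf f},\quad2{\bf e}-{\bf f},\quad3{\bf f}-2{\bf e},\quad4{\bf e}-3{\bf f},\qquad\hbox{with}\quad x=-g,\quad g+2,\quad-3g-2,\quad3g+4. \tag{20}$$

Indeed, for the vector $2i{\bf e}+l{\bf f}$ the condition is $0<2i+l\rho<2$. For $l=\pm1,\pm3$ this fixes $i$. For $|l|\ge5$ it forces $il<0$, and hence $|x|>5g$.

Let us check that (19) is a solution. Here $\beta=1$ and $g=9$, so $p,q$ are coprime, $M=41$, and $\psi$ and $A$ have $|x|=1$ and $|x|=9$. Since $1+81=2M$, their weights add up to $-2$. The products $[\psi]\times[\psi]$ and $[A]\times[A]$ both contain ${\bf f}$, and both consist of odd vectors below $2{\bf e}$. By (20), $A$ is the leading field of each. By the symmetry of the fusion rules, $\psi$ occurs in $[\psi]\times[A]$, and it is the lowest field of the model. So (19) is a solution, and it is both closed and steep.

Next, suppose that the kinetic spectrum is steeper than $k^{-3}$. Our discussion of (9) gives the model and the field $\psi$ of (19). Condition a) becomes $x_A^2+x_\chi^2=82$, and since $A\ne\psi$ this forces $|x_A|=9$. The solution is thus (19).

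Finally, suppose that a solution is closed. If $\chi=A$ or $\phi=\psi$, then a) and c) give $\Delta_\psi=\Delta_A=-1$, contrary to $A\ne\psi$. So $\phi=A$ and $\chi=\psi$, and in particular $|X|\ne|Y|$. We must rule out $|X|>|Y|$.

Assume this inequality, and choose the label ${\bf a}$ of $\psi$ so that $X>\sqrt M>|Y|$. The field $A$ occurs in $[\psi]\times[\psi]$ with an odd label ${\bf b}=2i{\bf e}+l{\bf f}$. From ${\bf b}>0$ and $|2i-lg|<g-2$ we get either $l=1$ and $i\ge2$, or $l\ge3$ and $i>6$. Hence

$${\bf b}={\bf f}+4{\bf e}\qquad\hbox{or}\qquad{\bf b}\ge{\bf f}+6{\bf e}. \tag{21}$$

The vectors ${\bf b}'=2{\bf a}-{\bf b}$ and ${\bf b}''=2{\bf w}-2{\bf a}-{\bf b}$ are odd and positive. Since $X<\sqrt2\,g$, the numbers $x({\bf b}')=2X-Y$ and $-x({\bf b}'')=2X+Y$ lie between $0$ and $5g$. By (2), the label ${\bf a}+2{\bf u}$ occurs in $[\psi]\times[A]$ whenever

$$|2{\bf u}|<{\bf b},\qquad-{\bf b}'<2{\bf u}<{\bf b}''. \tag{22}$$

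Because $\psi$ leads this product, no such ${\bf u}$ can have $-X<x({\bf u})<0$.

Apply this to ${\bf u}=-{\bf e}$, noting that $X>1$ by (7). In view of (21), condition (22) can fail only if ${\bf b}'$ lies below $2{\bf e}$ in some component. By (20), ${\bf b}'$ is then $2{\bf e}-{\bf f}$ or $4{\bf e}-3{\bf f}$, so $2X-Y$ is $g+2$ or $3g+4$. Positivity of ${\bf b}'$ also gives $j\ge1$, and so ${\bf f}\le{\bf e}$.

If ${\bf b}''$ too were below $2{\bf e}$ in some component, $2X+Y$ would be $g$ or $3g+2$. Then $(X,Y)$ would be one of

$$\Big({g+1\over2},\,-1\Big),\qquad(g+1,\,g),\qquad(g+1,\,-g-2),\qquad\Big({3g+3\over2},\,-1\Big).$$

The last three have $X^2+Y^2>2g^2>2M$. The first gives $7g^2-34g-37=0$, which has no rational root.

Therefore ${\bf b}''>2{\bf e}\ge2{\bf f}$, and ${\bf u}={\bf f}$ satisfies (22). This requires $X\le g$, which leaves only $2X-Y=g+2$. Eliminating $X$ from (4), we find

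$$Y\,(5Y+2g+4)=(7g+6)(g-6). \tag{23}$$

Since $0<|Y|<g$, we have $|5Y+2g+4|<7g+6$, and hence $|Y|>|g-6|$. So ${\bf f}+6{\bf e}$ does not occur in $[\psi]\times[\psi]$, and (21) gives ${\bf b}={\bf f}+4{\bf e}$ and $Y=4-g$. Equation (23) now reads $g^2=33$, which is impossible for rational $g$. The classification is complete.

By (1), the solutions (19) have $\Delta_\psi=-1-10/pq$ and $\Delta_A=-1+10/pq$. They satisfy all the stationarity inequalities of [9], including the one for the Lorentz force, since these reduce to $\Delta_A>2\Delta_\psi$, $\Delta_A<0$ and $\Delta_A<1$. Their spectra are

$$E_{\rm kin.}(k)\approx k^{-3-40/pq}\qquad\hbox{and}\qquad E_{\rm mag.}(k)\approx k^{-3+40/pq}. \tag{24}$$

**First members of the closed sequence**

| $(p,q)$ | $\psi=\chi$ | $A=\phi$ | $40/pq$ |
|---|---|---|---|
| $(10,59)$ | $\Phi_{(1,6)}$ | $\Phi_{(1,5)}$ | $4/59$ |
| $(59,344)$ | $\Phi_{(6,35)}$ | $\Phi_{(5,29)}$ | $5/2537$ |
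| $(344,2005)$ | $\Phi_{(35,204)}$ | $\Phi_{(29,169)}$ | $1/17243$ |

Each model follows from the previous one by $(p,q)\to(q,6q-p)$. The first two appear in Lowe's list for the energy cascade [4]. They are also the two energy cascade solutions that Coceal and Thomas found for a perpendicular field, using the same identification of the leading fields. Those authors suggested that weights close to $-1$ might be a general feature of such solutions [9]. The argument above applies unchanged to their case, and proves this.

The two exponents of ${\cal M}_{(2,13)}$ differ by $28/13$. Those in (24) differ by at most $8/59$, and the difference decreases geometrically along the sequence. The equality of exponents required by equipartition is thus recovered in the limit, although we did not impose it.

In conclusion, a second flux acts very differently in the two problems. For a passive scalar or a perpendicular field it does not narrow the range of limiting spectra at all, even when the finite conductivity condition is added. For a field in the plane, two fluxes and closure leave exactly one sequence of models, with both spectra tending to $k^{-3}$. We have not classified the solutions of a), b), c) that are not closed, beyond showing that none has a kinetic spectrum steeper than $k^{-3}$. Nor do the scaling conditions determine the sizes or signs of the fluxes. These depend on the infrared part of the correlators, and the questions raised about it in [5] apply here as well.
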